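\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sh}{\mathsf{s}}
\newcommand{\Vin}{V_{\rm in}}
\newcommand{\Vos}{V_{\rm osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
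\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Navier--Stokes Equations with Dirichlet White Noise]{Loss of Derivatives and Ill-Posedness\\ for 2D Navier--Stokes Equations\\ with Dirichlet White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 2D Navier--Stokes equations in a channel, one wall of which slides with white noise velocity $\sigma\dot W$. Almost surely, on every time interval, the linearization around the laminar flow loses a number of derivatives that tends to infinity with $\sigma$, for $\sigma$ outside a set of finite logarithmic measure. Hence, for each $m$ and all large such $\sigma$, the nonlinear problem has no Lipschitz solution map on forces of class $C^m$. For a deterministic intensity belonging to every $L^p$, $p<\infty$, this failure occurs for all $m$ at once.
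\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Da Prato and Zabczyk \cite{DZ} it has been known that white noise is much more singular in a Dirichlet condition than in a Neumann condition. The Dirichlet theory has mostly concerned heat equations, see \cite{AB,BGPR}. For fluids, Agresti and Luongo \cite{AL} proved global well-posedness of the 2D Navier--Stokes equations when the \emph{stress} on a wall is white in time. Agresti, Blessing and Luongo \cite{ABL} then treated a random wall \emph{velocity}, given by a fractional noise of Hurst parameter larger than $3/4$. Both papers subtract the solution of the linear problem and solve pathwise for the remainder.

The basic case left open is that of a wall velocity which is white in time. Let $\Dom=\T\times(0,a)$, where $\T=\R/2\pi\mathbb Z$, and let $W$ be a real Brownian motion. We study
\begin{equation}\label{NS}
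\left\{\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla P&=\Delta u+f,\quad \operatorname{div}u=0, &&\text{on }(0,1)\times\Dom,\\
u&=(h(t)\dot W,0), &&\text{on }\{z=0\},\\
u&=0, &&\text{on }\{z=a\},\\
u(0)&=0, &&\text{on }\Dom.
\end{aligned}\right.
\end{equation}
For $h\equiv\sigma$ the law of the boundary datum is invariant under the Navier--Stokes scaling. Thus $\sigma$ is a Reynolds number shared by all small scales, and scaling alone does not decide whether the problem is well posed. We show that the pathwise theory breaks down when $\sigma$ is large.

\subsection{Main Results}

\begin{hypothesis}\label{hyp}
The function $h$ is deterministic and belongs to $L^p(0,1)$ for all $p<\infty$.
\end{hypothesis}

We assume this throughout. Such coefficients are admissible for the Neumann problem in \cite{AL}. For $f=0$, system \eqref{NS} has the laminar solution $(U(t,z),0)$, where $U$ solves the heat equation with boundary values $h\dot W$ and $0$. Almost surely $|U|+z|\partial_zU|\lesssim z^{-9/8}$, see Section~\ref{ss:prof}.

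\begin{definition}\label{def}
A weak solution of \eqref{NS} on $(0,t_*)$ is a field $u=(U,0)+v$, where $v\in L^\infty(0,t_*;L^2)\cap L^2(0,t_*;H^1_0)$ is divergence free and
\[
\langle v(t),\phi\rangle+\int_0^t\Big(\langle\nabla v-v\otimes v,\nabla\phi\rangle+\langle U\partial_xv+v_2\partial_zU\,e_1-f,\phi\rangle\Big)\dd s=0
\]
for a.e.\ $t$ and all divergence free $\phi\in H^2\cap H^1_0$ with finitely many Fourier modes in $x$. The linearized problem is obtained by deleting $v\otimes v$.
\end{definition}

The linearized problem decouples in the horizontal wave number $k$, and each mode is well posed. Let $S_k(t,s)$ be the propagator of the $k$-th mode and, for an interval $I$, put
\[
G_k(I)=\sup\{\|S_k(t,s)\|_{L^2\to L^2}:\ s,t\in I,\ s<t\}.
\]

\begin{theorem}[Loss of derivatives]\label{thm1}
There is a closed set $E\subset[1,\infty)$ with $\int_E\sigma^{-1}\dd\sigma<\infty$ and the following property. If $h$ equals a constant $\sigma\in[1,\infty)\smallsetminus E$ on an open interval $I$, then almost surely
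\[
G_k(I)\ge k^{(\log\sigma)^{1/11}}\qquad\text{for all sufficiently large }k.
\]
\end{theorem}

\begin{theorem}[Ill-posedness]\label{thm2}
For $m\in\mathbb N$ and $\theta\in(\frac12,1]$ there is $\sigma_0(m,\theta)$ with the following property. Suppose that $h$ equals a constant $\sigma\ge\sigma_0$, $\sigma\notin E$, on some open subinterval of $(0,t_*)$.
\begin{enumerate}[leftmargin=*]
\item There is a deterministic force $f\in C^m([0,1]\times\overline\Dom;\R^2)$ for which, almost surely, the solution of the linearized problem, defined mode by mode, does not belong to $L^2(0,t_*;H^{-m}(\T;L^2(0,a)))$.
\item Almost surely, there are no constants $C,\delta>0$, even depending on the path, such that every $f\in C_c^\infty((0,t_*)\times\Dom;\R^2)$ with $\|f\|_{C^m}\le\delta$ has a weak solution of \eqref{NS} satisfying
\begin{equation}\label{Holder}
\|u-(U,0)\|_{L^4((0,t_*)\times\Dom)}\le C\|f\|_{C^m}^\theta .
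\end{equation}
Nor can \eqref{Holder} hold uniformly along any sequence of smooth wall displacements converging to $\int_0^\cdot h\dd W$ in $C^{7/16}$.
\end{enumerate}
\end{theorem}

Taking $h=\sigma_j\notin E$ on $(2^{-j-1},2^{-j}]$, with $\sigma_j\to\infty$ slowly, gives the following.

\begin{corollary}
There is a coefficient satisfying Hypothesis~\ref{hyp} for which both conclusions of Theorem~\ref{thm2} hold for every $m$, every $\theta\in(\frac12,1]$ and every $t_*\in(0,1]$.
\end{corollary}

The size of the intensity is what matters, since the regularity of the noise is the same for all $\sigma$.

\begin{proposition}\label{small}
If $h\equiv\sigma>0$ is sufficiently small, then almost surely $G_k((0,1))\le k^{C\sigma^2}$ for all large $k$, with an absolute constant $C$.
\end{proposition}

\begin{remark}[Scope]
Theorem~\ref{thm2} excludes every construction that yields local Lipschitz dependence on the force in these norms, as a contraction argument does. It does not assert non-existence or non-uniqueness for the nonlinear equation. We do not know whether the set $E$ can be taken bounded, or whether the loss is infinite for some constant $\sigma$.
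\end{remark}

\begin{remark}[Comparison with the literature]\
\begin{enumerate}[leftmargin=*]
\item The closest results are \cite{AL,ABL}. Ornstein--Uhlenbeck wall velocities are studied in \cite{FJP}, and Dirichlet noise acting on the temperature in \cite{DL}. The laminar flow was described by Volfson and Vi\~nals \cite{VV}. We know of no earlier ill-posedness result for \eqref{NS}. Unlike in \cite{OO}, the obstruction is a hydrodynamic instability and not the divergence of a stochastic object.
\item Frozen profiles of the oscillatory Stokes layer have long been known to be unstable. This does not imply growth over many periods, see \cite{KD,BB,Hall}. The instability at a critical point of the profile used here is related to that of Cowley, Hocking and Tutty \cite{CHT}, which underlies the ill-posedness of the Prandtl equation \cite{GD}. The passage from linear growth to the failure of Lipschitz dependence follows the idea of \cite{GN}.
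\item Joining intervals of growth by small perturbations goes back to Millionshchikov \cite{Mi}. The use of complex parameters and of induction on scales to bound Lyapunov exponents is borrowed from \cite{He,GS}.
\end{enumerate}
\end{remark}

We now describe the proof. After rescaling, the noise has intensity one and the wave number is $\kappa=1/\sigma$. A slow oscillation of the wall of amplitude $\eps$ is inviscidly unstable with rate of order $\eps$, while its Girsanov cost per unit time is of order $\eps^2$. This suggests a loss of order $1/\eps$. There are two difficulties. First, the noise acts near the wall at a rate of order one, so it cannot be treated as a perturbation. We deal with this by analytic continuation to $\kappa=0$, where the leading coefficient of a suitable response does not depend on the noise. Second, growth on consecutive intervals might cancel. We exclude this by proving that the logarithm of the wall response is almost superadditive.

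The paper is arranged as follows. Section~\ref{s:pre} contains the linear theory, and Section~\ref{s:super} the superadditivity. Exponential growth is proved in Section~\ref{s:growth}, and the results above in Section~\ref{s:ill}. The inviscid spectral problem is treated in Appendix~\ref{app}.

\subsubsection{Notation}
A prime denotes the derivative in the spatial variable. The constants $c,C>0$ may change from line to line and, unless otherwise stated, are absolute. We write $x^\pm=\max(\pm x,0)$.

\section{Preliminaries}\label{s:pre}

\subsection{Shear profiles}\label{ss:prof}
Let $A\in[2,\infty]$. A \emph{profile} is a possibly complex function $V(t,z)$, $0<z<A$. It is \emph{caloric} if $\partial_tV=V''$. Put
\[
|V|_*=\sup_{0<z<A}(z\wedge1)^{9/8}(|V|+z|V'|),\qquad \|V\|_I=\sup_{t\in I}|V(t)|_* .
\]
Let $K_\infty(r,z)=z(4\pi r^3)^{-1/2}e^{-z^2/4r}$ and $K_A(r,z)=\sum_{n\in\mathbb Z}K_\infty(r,z+2nA)$. This series for $r\le A^2$, and the sine series for $r\ge A^2$, give for $j,l\in\{0,1\}$
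\begin{equation}\label{ker}
|\partial_r^j\partial_z^lK_A|\le C(r+z^2)^{-1-j-l/2},\quad |\partial_r^j\partial_z^l(K_A-K_\infty)|\le C(r+A^2)^{-1-j-l/2}.
\end{equation}
The caloric profile with wall velocity $\dot b$ is
\[
\cP_A[\dot b](t,z)=\int_0^\infty\partial_rK_A(r,z)\,(b(t-r)-b(t))\dd r .
\]
For bounded $g$ we have $|\cP_A[g](t)|_*\le C\|g\|_\infty$. Suppose instead that $|b(t)-b(t-r)|\le N(r^{7/16}+r^{3/4})$ for all $r>0$. Then \eqref{ker} yields
\begin{equation}\label{prof}
|\cP_A[\dot b](t)|_*\le CN,\qquad |(\cP_A-\cP_\infty)[\dot b](t)|_*\le CNA^{-1/2}.
\end{equation}
The first bound improves to $CN\tau^{-1/4}$ if $b$ is constant on $[t-\tau,t]$, $\tau\ge1$. For Brownian motion, the best constant $N$ valid for all $t\in I$ satisfies
\begin{equation}\label{tail}
\PP(N>\lambda)\le C(1+|I|)e^{-c\lambda^2},
\end{equation}
by Fernique's theorem on unit intervals. Finally, let $V$ be caloric and vanish at $z=A$. Reflection and the interior estimates for the heat equation give, for $r\le1$, $z\ge2r$ and $j\ge1$,
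\begin{equation}\label{gev}
(z\wedge1)^{9/8}(|\partial_t^jV|+z|\partial_t^jV'|)\le(Cj^2/r^2)^j\,\|V\|_{[t-r^2,t]} .
\end{equation}

\subsection{The Orr--Sommerfeld equation}
Let $0<\kappa\le1$, $2\le A<\infty$ and $\Delta_\kappa=\partial_z^2-\kappa^2$. Define
\[
\cL_V=\partial_t+iV-\Delta_\kappa,\qquad \cM_V\psi=\cL_V\psi'-iV'\psi .
\]
We consider
\begin{equation}\label{OS}
(\cM_V\psi-F)'=\kappa^2\cL_V\psi,\qquad \psi=\psi'=0\ \text{ at }z=0,A,
\end{equation}
where the horizontal force $F$ is zero unless it is mentioned. The stream function of the $k$-th linearized mode solves \eqref{OS} in the variables $(q^2t,qz)$, with
\begin{equation}\label{scal}
\kappa=k/q,\qquad A=qa,\qquad V=kq^{-2}U .
\end{equation}
If $q=k\sigma$, then $\kappa=1/\sigma$, and the wall value of $V$ is a standard white noise wherever $h=\sigma$.

Let $H$ be the complex space $H^1_0(0,A)$, with the bilinear form $(\psi,\chi)=\int\psi'\chi'+\kappa^2\psi\chi$ and the norm $\|\psi\|^2=(\psi,\bar\psi)$. Let $\cA\ge0$ be the Stokes operator, associated with the form $\int\Delta_\kappa\psi\,\Delta_\kappa\chi$ on $H^2_0$. Put $D=\mathsf D((1+\cA)^{7/8})$ and
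\[
(B_V\psi,\chi)=(\psi,B_V^\top\chi)=i\int(V\psi'-V'\psi)\chi'+\kappa^2V\psi\chi .
\]
Then \eqref{OS} reads $\partial_t\psi+\cA\psi+B_V\psi=0$. A \emph{backward solution} solves $-\partial_t\chi+\cA\chi+B_V^\top\chi=0$, so that $(\psi,\chi)$ is constant in time. Hardy's inequality gives
\begin{equation}\label{B}
\|B_V\psi\|+\|B_V^\top\psi\|\le C\big\|(|V|+z|V'|)(|\psi'|+|\psi|/z+\kappa|\psi|)\big\|_{L^2}.
\end{equation}

\begin{lemma}\label{lin}
Let $N\ge1$ bound $|V(t)|_*$ at the times considered. Uniformly in $\kappa$ and $A$:
\begin{enumerate}[leftmargin=*]
\item $\|\psi''\|_{C^{1/4}[0,1]}\le C\|\psi\|_D$ and $\|B_V\psi\|+\|B_V^\top\psi\|\le C|V|_*\|\psi\|_D$.
\item The propagator $S(t,s)$ of \eqref{OS} is holomorphic in $V$. Both it and its transpose satisfy
\[
\|S(t,s)\|_{H\to H}+(t-s)^{7/8}\|S(t,s)\|_{H\to D}\le Ce^{CN^8(t-s)} .
\]
\item For $y\in[0,1]$ define $\sh_y\in D^*$ by $(\sh_y,\psi)=\psi''(y)$, and let
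\[
R(t,s)=(\sh_0,S(t,s)\sh_0)
\]
be the wall response. If $g=t-s\le c_0N^{-8}$, then $|R(t,s)|\ge1$ and
\[
(\sh_z,S(t',s')\sh_y)=R(t,s)\,(1+O(\delta^{1/9}))
\]
whenever $|t'-t|,|s'-s|,y^2,z^2\le\delta g$ and $\delta\le\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\cA\psi=f\in H$, then $\Delta_\kappa^2\psi=-\Delta_\kappa f$. Hence $\psi''''\in H^{-1}(0,1)$ and $\psi''\in H^1(0,1)$. Interpolation with $\|\psi''\|_{L^2}\le\|\cA^{1/2}\psi\|$ gives $\psi''\in H^{3/4}(0,1)\subset C^{1/4}$ for $\psi\in D$. Now use \eqref{B}.

(2) Iterate Duhamel's formula, using $\|e^{-t\cA}\|_{H\to D}\le Ct^{-7/8}$ for $t\le1$. This also shows that solutions are $\frac19$-H\"older in time, with values in $D$, away from the initial time. Splitting $[s,t]$ at its midpoint shows that $S(t,s)$ maps $D^*$ to $D$.

(3) Let $\phi_0$ be $z^2/2$ times a cut-off. Then $\|e^{-t\cA}\phi_0-\phi_0\|_D\le Ct^{1/8}$, so $(e^{-g_0\cA/2}\sh_0,\phi_0)\ge\frac12$ for a small absolute $g_0$. For $V=0$ it follows that $R(g_0,0)=\|e^{-g_0\cA/2}\sh_0\|^2\ge c$. By (2) this persists for small $V$. Parabolic rescaling by $r=(g/g_0)^{1/2}$ replaces $(\kappa,A,N)$ by $(r\kappa,A/r,r^{7/8}N)$ and multiplies $R$ by $r^3$. So both claims follow from the case $g=g_0$ and the H\"older bounds above.
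\end{proof}

\subsection{Small values of holomorphic functions}
We need versions of Cartan's estimate and of the lemma on the logarithmic derivative.

\begin{lemma}\label{cartan}
Let $X\ge1$, and let $f$ be holomorphic with $|f|\le e^X$ on $\{|\zeta|\le r\}$.
\begin{enumerate}[leftmargin=*]
\item If $r\ge100$, $|f(0)|\ge e^{-X}$ and $\lambda\ge1$, then $\log|f|\ge\log|f(0)|-C\lambda X/\log r$ on $[0,2]$, outside a set of measure $CXe^{-\lambda}$.
\item If $r\ge10$ and $|f^{(4)}(0)|\ge e^{-X}$, then $\{\xi\in[-1,1]:|f^{(4)}(\xi)|\ge M|f(\xi)|\}$ has measure at most $CX^2M^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Jensen's formula $f$ has at most $4X/\log r$ zeros $\zeta_j$ in $\{|\zeta|\le\sqrt r\}$. By the maximum principle $g=f/\prod(1-\zeta/\zeta_j)$ is bounded by $e^X$. Harnack's inequality gives $\log|g|\ge\log|f(0)|-CX/\sqrt r$ on $[0,2]$. At distance at least $e^{-\lambda}$ from the zeros, each factor has modulus at least $e^{-\lambda}/3$.

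(2) We have $|f|\ge ce^{-X}$ somewhere in $\{|\zeta|\le\frac12\}$, so $f$ has $O(X)$ zeros in $\{|\zeta|\le4\}$. Divide them out and apply the Borel--Carath\'eodory inequality to the logarithm of the quotient. This gives $|f^{(4)}/f|\le(CX/d)^4$ on $[-1,1]$, where $d$ is the minimum of $1$ and the distance to the zeros.
\end{proof}

\subsection{The inviscid Stokes layer}
Let $\sU_\varphi(y)=e^{-y/\alpha}\cos(\varphi-y/\alpha)$. For $w\notin i[-1,1]$ let $\Phi(y,w)\sim e^{-y}$, as $y\to\infty$, be the Jost solution of Rayleigh's equation
\[
(w+i\sU_\varphi)(\Phi''-\Phi)=i\sU_\varphi''\Phi .
\]
It is holomorphic in $w$, also at infinity, where it equals $e^{-y}$. Integrating over a large circle, define
\[
Z_\varphi(\tau)=\frac1{2\pi i}\oint e^{w\tau}\,(w+i\sU_\varphi(0))^2\,\frac{\Phi'(0,w)}{\Phi(0,w)}\dd w .
\]

\begin{lemma}\label{ray}
There are $\alpha,\gamma\in(0,1)$ such that the following holds for all $\varphi$, all large $\tau_0$ and all $\delta\in[e^{-\gamma\tau_0},1]$. For $\tau\in[\tau_0,2\tau_0]$ outside a set of measure $C\delta^c\tau_0$,
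\[
|Z_\varphi(\tau)|\ge e^{\gamma\tau_0}\qquad\text{and}\qquad \sup_{|\tau'-\tau|\le\delta^2}|Z_\varphi(\tau')-Z_\varphi(\tau)|\le\tfrac12|Z_\varphi(\tau)| .
\]
\end{lemma}

The proof is in Appendix~\ref{app}. We fix $\alpha$ and $\gamma$ from now on.

\section{Superadditivity of the Wall Response}\label{s:super}

We show that a forward and a backward solution which are not small near the wall are unlikely to be nearly orthogonal. Let $X$ be an integer larger than an absolute constant $X_0$, and put
\[
K=X^{100},\qquad \ell_j=e^{-X^{3/4}}K^{-j}\quad(0\le j\le\lceil X^{1/2}\rceil),\qquad \underline\ell=e^{-2X^{3/4}} .
\]
All the $\ell_j$ exceed $\underline\ell$. For a forward solution define
\[
[\psi]_X=\sup\{|\psi''(t,z)|:\ -X^{-4}\le t\le0,\ 0\le z\le\underline\ell\}.
\]
For a backward solution use $0\le t\le X^{-4}$ instead. In Lemmas~\ref{affine} and \ref{pulse} the profile $V$ is caloric, vanishes at $z=A$, and satisfies $\|V\|_{[-2/X,2/X]}^8\le X$.

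\subsection{Deterministic estimates}

\begin{lemma}\label{affine}
Let $\psi$ be a solution on $[-1/X,0]$ with $\|\psi(t)\|_D\le e^X$ and $[\psi]_X\ge e^{-X}$. Then there are $\ell\in\{\ell_j\}$, a time $t_1\in\ell^2\mathbb Z\cap[-X^{-2},-K\ell^2]$ and $a_0,a_1\in\mathbb C$ such that $M:=|a_0|+\ell|a_1|\ge c[\psi]_X$ and
\[
|\psi''(t,z)-a_0-a_1z|\le K^{-1/2}M\qquad\text{for }|t-t_1|\le\ell^2,\ 0\le z\le\ell .
\]
The time-reversed statement holds for backward solutions.
\end{lemma}

\begin{proof}
The argument uses only bounds shared by $B_V$ and $B_V^\top$. For $t\le0$ put $\phi=e^{X^4t}\vartheta(t)\psi$, where $\vartheta$ increases smoothly from $0$ to $1$ on $[-1/X,-1/2X]$. Then
\[
(\partial_t+1+\cA)\phi=(1+X^4-B_V)\phi+e,\qquad \|e(t)\|\le e^{-X^2}.
\]
Let $\mathcal B_\ell$ be the set of $g:\R\to D$ with Fourier support in $[-\ell^{-2},\ell^{-2}]$ and $\sup_\R\|g\|_D\le\ell^{-X}$. Define the nondecreasing functions
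\[
n(\ell)=\sup_{t\le0,\ z\le\ell}|\phi''(t,z)|,\qquad d(\ell)=\inf_{g\in\mathcal B_\ell}\ \sup_{t\le0}\|\phi(t)-g(t)\|_D .
\]
Note that $n(\ell)\ge e^{-1}[\psi]_X$ for $\ell\ge\underline\ell$.

\emph{Step 1: For $\underline\ell\le\ell\le\ell_0$,}
\begin{equation}\label{slave}
d(\ell)\le\ell^{1/5}\big(d(2\ell)+n(X^6\ell)\big).
\end{equation}
Choose $\varrho$ whose Fourier transform is of Gevrey class $2$, equals one near $0$ and is supported in $[-\frac12,\frac12]$. Then $|\varrho(t)|\le Ce^{-c|t|^{1/2}}$. Put $\varrho_\ell=\ell^{-2}\varrho(\cdot/\ell^2)$ and $V_1=\varrho_\ell*(\mathbf 1_{|t|\le2/X}V)$. Use Taylor's formula of order $j=X^3$ and \eqref{gev} with $r=X^5\ell/2$. For $|t|\le1/X$ and $z\ge X^5\ell$, the weighted size of $V-V_1$ is then at most
\[
X(Cj^3\ell^2/r^2)^j+e^{-X^4}\le e^{-X^3}.
\]
On the remaining region we use \eqref{B}. Thus $\|B_{V-V_1}\phi\|\le CXn(X^6\ell)$ for $t\le0$.

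Let $\mathcal T$ be the causal inverse of $\partial_t+1+\cA$ on bounded functions, and let $g\in\mathcal B_{2\ell}$. The function $\tilde g=\mathcal T(1+X^4-B_{V_1})g$ has Fourier support in $[-\ell^{-2},\ell^{-2}]$, and its norm is at most $CX^4(2\ell)^{-X}\le\frac12\ell^{-X}$. For $t\le0$ we have $\phi-\tilde g=\mathcal Tf$, where
\[
f=\mathbf 1_{t\le0}\big[(1+X^4-B_{V_1})(\phi-g)-B_{V-V_1}\phi+e\big].
\]
Since $\mathcal T:L^\infty(\R;H)\to C^{1/9}(\R;D)$, the function $\varrho_\ell*\mathcal Tf$ approximates $\mathcal Tf$ within $C\ell^{2/9}\sup\|f\|$. For nearly optimal $g$ we have $\sup\|f\|\le e^{2X}$, so $\tilde g+\varrho_\ell*\mathcal Tf\in\mathcal B_\ell$. As $CX^4\ell^{2/9}\le\ell^{1/5}$, this proves \eqref{slave}.

\emph{Step 2: A scale at which $\phi$ varies slowly in time.} The function $m=d+n$ takes values in $[e^{-2X},e^{2X}]$. Hence $m(K\ell)\le e^{4X^{1/2}}m(\ell)$ for some $\ell=\ell_j$, $j\ge1$. With $\ell'=K\ell/X^6$, inequality \eqref{slave} gives
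\[
d(\ell)\le d(\ell')\le\ell_0^{1/5}m(K\ell)\le m(\ell)/K .
\]
Write $n=n(\ell)$. Then some $g\in\mathcal B_{\ell'}$ lies within $3n/K$ of $\phi$ for $t\le0$.

For $z\le\ell$ the function $g''(\cdot,z)$ is bounded by $2n$ on $\{t\le0\}$ and by $Ce^{X^2}$ on $\R$. Take an interval of length $\ell'^2$ in $\{t\le0\}$. By Bernstein's inequality, the Taylor remainder of order $X^2$ on it is at most $n$, and its derivative at most $n/\ell'^2$. Markov's inequality for polynomials then gives $|\partial_tg''|\le CX^4n/\ell'^2$ for $t\le0$. Consequently, for $z\le\ell$, the oscillation of $\phi''(\cdot,z)$ on intervals of length $3K\ell^2$ is at most $CX^{16}n/K\le K^{-3/4}n$.

\emph{Step 3: Conclusion.} Choose $t_0\le0$ with $\sup_{z\le\ell}|\phi''(t_0,z)|\ge n/2$. Necessarily $t_0\ge-3X^{-3}$. Put $n_0=e^{-X^4t_0}n\ge n$. On $[t_0-3K\ell^2,t_0]\times[0,\ell]$ we have $|\psi''|\le2n_0$, and $\psi''$ lies within $2K^{-3/4}n_0$ of its time average $\Omega(z)$. Test the equation with $\zeta\in C_c^\infty(0,\ell)$, $|\zeta'|\le1$, and average over this time interval. We obtain
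\[
\Big|\int\Omega\,\zeta''\dd z\Big|\le Cn_0\,(K^{-1}+X\ell^{7/8})\le Cn_0/K .
\]
Letting $\zeta$ approach tent functions, we see that $\Omega$ lies within $Cn_0/K$ of its affine interpolant $a_0+a_1z$. In particular $M\ge n_0/4$. Take $t_1\in\ell^2\mathbb Z$ nearest to $t_0-2K\ell^2$.
\end{proof}

Next we probe such a solution by a fast pulse of the wall. Fix a real function $p\ne0$ whose Fourier transform is of Gevrey class $2$ and is supported in $\{1\le|\omega|\le2\}$. Its caloric extension $\mathsf E=\cP_\infty[p]$ has Fourier transform $\hat p(\omega)e^{-\sqrt{i\omega}z}$, so
\begin{equation}\label{Edec}
|\mathsf E|+|\mathsf E'|\le Ce^{-c|t|^{1/2}-cz}.
\end{equation}
Given $\ell\in\{\ell_j\}$, $|t_1|\le X^{-2}$ and $\lambda\in\{X^{-3}\ell,2X^{-3}\ell\}$, the \emph{pulse} is $p((t-t_1)/\lambda^2)$. Let $\tilde{\mathsf E}$ be $\mathsf E((t-t_1)/\lambda^2,z/\lambda)$, restricted to $|t-t_1|\le\ell^2$ and cut off smoothly in $\ell/2\le z\le\ell$. The second order term of the Dyson series in the direction $\tilde{\mathsf E}$ is
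\[
Q(\psi,\chi)=\iint_{s<t}\big(S(t,s)B_{\tilde{\mathsf E}(s)}\psi(s),\,B^\top_{\tilde{\mathsf E}(t)}\chi(t)\big)\dd s\dd t .
\]

\begin{lemma}\label{pulse}
Let $K^{-1}\le\delta\le1$. Suppose that on $\{|t-t_1|\le\ell^2,\ z\le\ell\}$
\[
\psi''=a_0+a_1z+O(\delta M),\qquad \chi''=b_0+b_1z+O(\delta M'),
\]
where $M=|a_0|+\ell|a_1|$, $M'=|b_0|+\ell|b_1|$ and $a_1b_1=0$. Then
\[
\lambda^{-7}Q(\psi,\chi)=\gamma_{22}a_0b_0+\gamma_{32}\lambda a_1b_0+\gamma_{23}\lambda a_0b_1+O(\delta MM').
\]
The numbers $\gamma_{jl}$ do not depend on $\psi,\chi$. As $X\to\infty$ they converge, uniformly in the other parameters, to nonzero absolute constants.
\end{lemma}

\begin{proof}
By \eqref{B} and \eqref{Edec},
\[
\|B_{\tilde{\mathsf E}(t)}\psi\|+\|B^\top_{\tilde{\mathsf E}(t)}\psi\|\le C\lambda^{3/2}e^{-c|t-t_1|^{1/2}/\lambda}\sup_{z\le\ell}|\psi''| .
\]
Moreover $\|S(t,s)-e^{-(t-s)\cA}\|_{H\to H}\le CX\ell^{1/4}$. With an error $O(\delta\lambda^7MM')$ we may therefore replace $\psi$ and $\chi$ by cubic polynomials, replace $S$ by the Stokes semigroup, and remove the cut-off in time.

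Rescale by $\lambda$. The pair $\psi=z^j/j!$, $\chi=z^l/l!$ then contributes $\lambda^{j+l+3}\gamma_{jl}$. By Plancherel's theorem, $\gamma_{jl}$ is an integral over $1\le|\omega|\le2$ involving $(i\omega+\cA)^{-1}$. In the new variables $\kappa\to0$, $A\to\infty$, and the spatial cut-off recedes to infinity. The horizontal velocity $u$ given by the resolvent is bounded in $H^1$. Every weak limit solves
\[
i\omega u-u''=ie^{-\mu z}(\psi'+\mu\psi)+\mathrm{const},\qquad u(0)=0,\qquad \mu=\sqrt{i\omega},
\]
and the constant vanishes because $u\in L^2(0,\infty)$. Weak convergence suffices, since $u$ is paired with exponentially decaying functions.

For $\omega=1$ we have $\mu=e^{i\pi/4}$ and $u=ie^{-\mu z}f_j$, where
\[
f_2=\frac{z^3}{12}+\frac{3z^2}{8\mu}+\frac{3z}{8\mu^2},\qquad f_3=\frac{z^4}{48}+\frac{z^3}{8\mu}+\frac{3z^2}{16\mu^2}+\frac{3z}{16\mu^3}.
\]
The pairing with the opposite frequency equals
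\[
i\int_0^\infty e^{-\bar\mu z}\Big(u+\bar\mu\int_0^zu\Big)\chi'\dd z=-\int_0^\infty e^{-\sqrt2z}f_jg_l\dd z,
\]
with $g_2=2z+\mu$ and $g_3=z^2+\mu z+\mu^2$. The frequency $-1$ gives the complex conjugate, and other frequencies give positive multiples of these, by scaling. Hence $\gamma_{jl}$ tends to a nonzero multiple of $\re\int_0^\infty e^{-\sqrt2z}f_jg_l\dd z$. For $(j,l)=(2,2),(3,2),(2,3)$ this equals $\frac{45}{16\sqrt2}$, $\frac{49}{32}$ and $\frac{15}4$, respectively.
\end{proof}

\subsection{Random profiles}
Let $t_-<0<t_+$ and
\begin{equation}\label{rand}
V=\cP_A[\dot W\mathbf 1_{t>-\tau}]+V_0,\qquad -\tau\le t_-,
\end{equation}
where $V_0$ is deterministic, caloric and vanishes at $z=A$. Let $\psi[V]$ and $\chi[V]$ be a forward and a backward solution on $(t_-,t_+)$, depending holomorphically on the caloric profile. We assume that $\psi(t)$ depends only on the profile before time $t$, and $\chi(t)$ only on the profile after time $t$.

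We call an integer $X\ge X_0$ \emph{admissible} if:
\begin{itemize}[leftmargin=*]
\item $[-2/X,2/X]\subset(t_-,t_+)$, $\|V\|^8_{[-2/X,2/X]}\le X$, and $[\psi]_X,[\chi]_X\ge e^{-X}$;
\item for $|t|\le1/X$, $\|\psi[V+V_1](t)\|_D\le e^X$ for every caloric $V_1$ with $|V_1|_*\le1$ before time $t$, and the symmetric bound holds for $\chi$.
\end{itemize}

\begin{proposition}\label{junction}
There is a random variable $\cE\ge0$ with $\PP(\cE>s)\le Ce^{-s/4}$ such that, almost surely, for every admissible $X$,
\[
\log|(\psi,\chi)|\ge\log[\psi]_X+\log[\chi]_X-CX^{3/4}-\cE .
\]
\end{proposition}

\begin{proof}
Let $\mathcal K_X$ be the set of functions $p_1+jp_2$, where $0\le j\le4$ and $p_1,p_2$ are pulses centred on their grids $\ell^2\mathbb Z$. This is a deterministic set with at most $e^{CX^{3/4}}$ elements. For $g\in\mathcal K_X$ let $f_g(\zeta)$ be the value of $(\psi,\chi)$ after $\dot W$ is replaced by $\dot W+\zeta g$.

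\emph{Step 1: If $X$ is admissible, then some $g\in\mathcal K_X$ satisfies}
\begin{equation}\label{fourth}
|f_g^{(4)}(0)|\ge e^{-CX^{3/4}}[\psi]_X[\chi]_X .
\end{equation}
Lemma~\ref{affine} provides data $(\ell^{(1)},t_1,a_0,a_1,M)$ for $\psi$ and $(\ell^{(2)},t_2,b_0,b_1,M')$ for $\chi$. They satisfy $K(\ell^{(i)})^2\le t_2-t_1\le2X^{-2}$. Consider pulses at $t_1$ and $t_2$, with scales $\lambda_i$, truncated profiles $\tilde{\mathsf E}_i$ and forms $Q_i$. Add $\zeta_1\tilde{\mathsf E}_1+\zeta_2\tilde{\mathsf E}_2$ to $V$ in the propagator across $[-1/X,1/X]$. The coefficient of $\zeta_1^2\zeta_2^2$ in $(\psi,\chi)$ is $Q_2(\psi_1,\chi)$, where
\[
\psi_1''(t,z)=Q_1\big(\psi,\,S(t,\cdot)^\top\sh_z\big).
\]
Apply Lemma~\ref{lin}(3) with $\delta=1/K$, and then Lemma~\ref{pulse}. On the rectangle of the second pulse we get
\[
\psi_1''=\lambda_1^7R(t_2,t_1)\big(\gamma_{22}a_0+\gamma_{32}\lambda_1a_1+O(X^{-11}M)\big),\qquad |R(t_2,t_1)|\ge1 .
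\]
For one of the two values of $\lambda_1$ we have $|\gamma_{22}a_0+\gamma_{32}\lambda_1a_1|\ge cX^{-3}M$. Then $\psi_1''$ is constant there, up to a relative error $O(X^{-8})$. A second use of Lemma~\ref{pulse} gives, for one of the two values of $\lambda_2$,
\[
|Q_2(\psi_1,\chi)|\ge c\lambda_1^7\lambda_2^7X^{-6}MM' .
\]
A quartic form in $(\zeta_1,\zeta_2)$ is determined by its values at $(1,j)$, $0\le j\le4$. This proves \eqref{fourth} for the truncated profiles. By \eqref{Edec} and the method of images, they differ from the true profiles $\cP_A[p_i\mathbf 1_{t>-\tau}]$ by at most $e^{-cX^3}$ in $|\cdot|_*$, at all times. Apply Cauchy's estimates to $\psi(-1/X)$, to $\chi(1/X)$ and to the propagator between these times. The fourth derivative changes by at most $e^{CX-cX^3}$, which is negligible.

\emph{Step 2: Anti-concentration.} Fix $X$ and $g\in\mathcal K_X$, restricted to $t>-\tau$. Write $\dot W=\xi g+\dot W^\perp$, with independent summands, and condition on $W^\perp$. The variable $\xi$ is Gaussian with variance $\|g\|_{L^2}^{-2}\ge1$. Hence the suprema of its density on the intervals $[j,j+1]$ have a bounded sum.

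Also $|\cP_A[g]|_*\le\frac1{10}$. So if $X$ is admissible at $\xi_0$, then $|(\psi,\chi)|\le e^{2X}$ for complex $|\xi-\xi_0|\le10$. Apply Lemma~\ref{cartan}(2) on each unit interval that meets the following event. We obtain
\[
\PP\big(X\text{ is admissible},\ |f_g^{(4)}(0)|\ge\max\{e^{-3X},M|f_g(0)|\}\big)\le CX^2M^{-1/4}.
\]
Take $M=\exp(C_1X^{3/4}+s)$ with $C_1$ large, and sum over $g$ and $X$. The sum is at most $Ce^{-s/4}$. Together with \eqref{fourth}, this proves the claim.
\end{proof}

The proposition applies with any deterministic time in place of $0$. Put $\rho(t,s)=\log|R(t,s)|$, and take $\psi=S(\cdot,s)\sh_0$ and $\chi=S(t,\cdot)^\top\sh_0$. At the midpoint $r$ of $[s,t]$, Lemma~\ref{lin} and Proposition~\ref{junction} give
\begin{equation}\label{super}
\begin{gathered}
\rho(t,s)\ge\rho(t,r)+\rho(r,s)-CX^{3/4}-\cE,\\
X=(1+t-s)(1+\|V\|_{[s,t]})^8+(t-s)^{-1}+\rho^-(t,r)+\rho^-(r,s).
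\end{gathered}
\end{equation}

\begin{corollary}\label{crude}
If $t-s\ge1$ and $\|V_0\|_{[s,t]}\le C$, then $\|\rho^-(t,s)\|_{L^p(\PP)}\le C_p(t-s)^C$ for every $p<\infty$.
\end{corollary}

\begin{proof}
Let $N=1+\|V\|_{[s,t]}$. Bisect $[s,t]$ repeatedly, $j$ times, where $j$ is minimal with $2^{-j}(t-s)\le c_0N^{-8}$. On the smallest intervals $\rho\ge0$, by Lemma~\ref{lin}(3). Using \eqref{super} with $X$ in place of $X^{3/4}$, we get $\rho^-(t,s)\le C^j((t-s)N^8+\sum\cE)$. The sum is over the bisection points used. The claim follows from \eqref{tail} and H\"older's inequality.
\end{proof}

\section{Exponential Growth}\label{s:growth}

Let $L$ be a large power of $2$. We consider $\kappa=1/\sigma$ with $\sigma\in(L,2L)$, and set
\[
T=\lceil(\log L)^2\rceil,\qquad \eps_0=T^{-1/20},\qquad \ell_*=e^{-T^{9/10}},\qquad \Lambda=L^{c_1},
\]
where $c_1>0$ is a small absolute constant. For $\eps\in[\eps_0,2\eps_0]$ and $\beta_\pm=(1\pm i)/\alpha$, the oscillatory Stokes layer is
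\[
\Vos(t,z)=\eps\sum_\pm h_\pm(t)e^{-\kappa\beta_\pm z},\qquad h_\pm(t)=\tfrac12e^{\pm i\varphi+\kappa^2\beta_\pm^2t}.
\]
It is caloric for every complex $\kappa$, and $\Vos(0,z)=\eps\,\sU_\varphi(\kappa z)$.

\subsection{A response whose leading term does not see the noise}
Let $\nu(t)$ be a smooth probability density supported in $(0,\ell_*^2)$. Let $\eta_*(z)$ increase smoothly from $0$ to $1$ on $[\ell_*/2,\ell_*]$. Both are obtained by rescaling fixed functions. Write $\cM_V^0$ for $\cM_V$ with $\kappa=0$. For every caloric $V$, a direct computation gives
\begin{equation}\label{transp}
\cM_V^0(\dot\nu+i\nu V)=0 .
\end{equation}
This is the linearized form of Prandtl's transposition symmetry. Therefore
\[
F=\cM_V^0\big(\eta_*(\dot\nu+i\nu V)\big)
\]
is supported in $(0,\ell_*^2)\times[\ell_*/2,\ell_*]$. Let $\psi_F$ solve \eqref{OS} with this force and with $\psi_F(0)=0$. Define
\begin{equation}\label{Pi}
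\Pi(V)=\iint\nu(T-t)\,\eta_*'(z)\,\cM_V\psi_F\dd z\dd t .
\end{equation}
Up to a constant factor, this is an average of the pressure near the wall. If $\|V\|_{[-1,T+1]}\le CT^{1/80}$, then $|F|\le\ell_*^{-C}$. Integration by parts and Lemma~\ref{lin} then give
\begin{equation}\label{Pibd}
|\Pi(V)|\le\ell_*^{-C}\sup_{T-\ell_*^2\le t\le T}\|\psi_F'(t)\|_{L^2(0,\ell_*)}\le e^{CT^{11/10}} .
\end{equation}

\begin{lemma}\label{analytic}
Let $\Vin$ be caloric on $[-1,T+1]\times(0,\infty)$, with
\begin{equation}\label{inner}
|\Vin|+z|\Vin'|\le T^{1/80}(z\wedge1)^{-9/8}e^{-2z/\Lambda}.
\end{equation}
There is a function $\tilde\Pi(\kappa)$, holomorphic and bounded by $e^{CT^{11/10}}$ on $\{|\kappa|\le L^{-1/2}\}$, such that:
\begin{enumerate}[leftmargin=*]
\item $|\Pi(\Vin+\Vos)-\tilde\Pi(\kappa)|\le e^{-T^2}$ for $\kappa\in[1/2L,1/L]$ and $A\ge A_0(L)$;
\item $\tilde\Pi(0)=0$ and $\partial_\kappa\tilde\Pi(0)=\eps^3\int Z_\varphi(\eps(T-r))(\nu*\nu)(r)\dd r+O(e^{-T^2})$.
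\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\Vin+\Vos$ and $J=T^3$. We look for an approximate solution on the half-line.

\emph{Step 1: The system.} The unknowns are a function $u(t,z)$ with $u(t,0)=0$, and numbers $c_\mu(t)$. The index is $\mu=1+j\beta_++l\beta_-$, with $j,l\ge0$ and $1\le j+l\le J$. We call $j+l$ the level of $\mu$. All unknowns vanish at $t=0$. Put $d=\int_0^\infty u\dd z$, and define the coefficient of level zero by $\sum_\mu c_\mu=d$. With a cut-off $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, set
\[
\psi_o=\sum_\mu c_\mu e^{-\kappa\mu z},\qquad \psi_i=-\int_z^\infty u-\eta\,(\psi_o-d),\qquad \psi=\psi_o+\psi_i .
\]
Then $\psi=\int_0^zu+(1-\eta)(\psi_o-d)$, so $\psi=\psi'=0$ at $z=0$. Let $\tilde V(t,z)=\Vos(t,z\wedge\Lambda^2)$. We impose
\begin{gather}
\dot c_\mu=\kappa^2(\mu^2-1)c_\mu-i\eps\sum_\pm h_\pm\frac{(\mu-\beta_\pm)^2-1-\beta_\pm^2}{\mu^2-1}\,c_{\mu-\beta_\pm},\qquad\mu\ne1,\label{outer}\\
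\cM_{\tilde V}\psi_i+i(\Vin\psi'-\Vin'\psi)+\kappa^2\int_z^\infty\big(\cL_{\tilde V}\psi_i+i\Vin\psi\big)=F.\label{inn}
\end{gather}
Coefficients with a negative index $j$ or $l$ are zero. Equation \eqref{outer} says that $(\cM_{\Vos}\psi_o)'=\kappa^2\cL_{\Vos}\psi_o$, up to terms of level $J+1$. The fractions in it are uniformly bounded.

\emph{Step 2: Holomorphic dependence.} Give $Y=(u,(c_\mu)_{\mu\ne1})$ the norm
\[
\|Y\|_0=\|e^{z/\Lambda}u\|_{L^2}+\Lambda^{-1}\sum_{\mu\ne1}|c_\mu| .
\]
Define $\|Y\|_1$ in the same way, with $H^{7/4}$ in place of $L^2$. Note that $|d|\le\Lambda\|Y\|_0$. The system has the form
\[
(1+\mathsf M)\dot Y=(u'',0)+\mathsf BY+\mathsf NY+(F,0),\qquad \mathsf MY=\Big(\psi_i'-u+\kappa^2\!\int_z^\infty\!\psi_i,\ 0\Big).
\]
Here $\mathsf B$ collects the remaining terms that are present at $\kappa=0$. These are the right side of \eqref{outer} at $\kappa=0$ and $-i(\eps\sU_\varphi(0)+\Vin)u+i\Vin'\int_0^zu$. By \eqref{inner} and Hardy's inequality, $\|\mathsf BY\|_0\le CT^{1/80}\|Y\|_1$.

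The operators $\mathsf M$ and $\mathsf N$ are holomorphic in $\kappa$ and vanish at $\kappa=0$. Each integration costs at most a power of $\Lambda$, and $|\mu|\le\Lambda$. Hence, for $|\kappa|\le\Lambda^{-4}$,
\[
\|\mathsf MY\|_0\le|\kappa|\Lambda^C\|Y\|_0,\qquad \|\mathsf NY\|_0+\|\mathsf M(u'',0)\|_0\le|\kappa|\Lambda^C\|Y\|_1 .
\]
For the last term we used that $\mathsf M$ involves $u$ only through $\int_z^\infty u$. So $\mathsf M(u'',0)$ involves only $u'$ and its trace at $0$.

Fix $c_1$ so small that $L^{-1/2}\Lambda^{C+4}\le\frac12$, and invert $1+\mathsf M$. We obtain $\dot Y=(u'',0)+\tilde{\mathsf B}Y+(1+\mathsf M)^{-1}(F,0)$, with $\|\tilde{\mathsf B}Y\|_0\le CT^{1/80}\|Y\|_1$. As in Lemma~\ref{lin}(2), there is a unique solution. It is holomorphic in $\kappa$, and $\|Y(t)\|_1\le e^{CT^{11/10}}$ on $[0,T]$. By maximal $L^2$-regularity, the same bound holds for $e^{z/\Lambda}\partial_tu$ and $e^{z/\Lambda}u''$ in $L^2_{t,z}$. Define $\tilde\Pi(\kappa)$ by \eqref{Pi}, with $\psi$ in place of $\psi_F$.

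\emph{Step 3: Proof of (1).} Iterating \eqref{outer} gives
\begin{equation}\label{fact}
\sum_{\mu\text{ of level }j}|c_\mu(t)|\le e^{CT^{11/10}}(CT)^j/j!\,.
\end{equation}
Add the equation for $\psi_o$ to the $z$-derivative of \eqref{inn}. This shows that $\psi$ solves \eqref{OS} on the half-line, with two errors. One consists of the terms of level $J+1$, and is $O(e^{-T^3})$ by \eqref{fact}. The other is $B_{\Vos-\tilde V}\psi_i$. It involves only $z\ge\Lambda^2$, and is $O(e^{-\Lambda/2})$. Cutting $\psi$ off in $[A/2,A]$ adds an error which tends to zero as $A\to\infty$. So the total residual is at most $e^{-2T^2}$ in $L^2(0,T;H)$. Lemma~\ref{lin}(2) gives (1).

\emph{Step 4: Proof of (2).} Write $\sU=\sU_\varphi$, and $\Psi(t,y)=\sum c_\mu e^{-\mu y}$ with the coefficients taken at $\kappa=0$. By \eqref{inn}, when tested as in \eqref{Pi},
\[
\cM_V\psi=\cM_{\Vos}\psi_o+O(\kappa^2)=\kappa\,\mathsf P(t)+O(\kappa^2),
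\]
where
\[
\mathsf P=(\partial_t+i\eps\sU(0))\Psi'(t,0)-i\eps\sU'(0)\Psi(t,0).
\]
Thus $\tilde\Pi(0)=0$ and $\partial_\kappa\tilde\Pi(0)=(\nu*\mathsf P)(T)$.

At $\kappa=0$, equation \eqref{inn} is $\cM_V^0\psi=F$ with $V=\Vin+\eps\sU(0)$. By uniqueness $\psi=\eta_*(\dot\nu+i\nu V)$. Letting $z\to\infty$, we find
\[
d=\dot\nu+i\eps\sU(0)\nu ,
\]
\emph{whatever the profile $\Vin$ is}.

At $\kappa=0$, \eqref{outer} is a linear equation with a bounded generator in the space with norm $\sum|\mu||c_\mu|$. By \eqref{fact} we may therefore replace $J$ by $\infty$, with an error $O(e^{-T^2})$. Then $\Psi$ decays at infinity and solves
\[
(\partial_t+i\eps\sU)(\Psi''-\Psi)=i\eps\sU''\Psi,\qquad \Psi(t,0)=d(t),\qquad \Psi(0,\cdot)=0 .
\]
Its Laplace transform is $(s+i\eps\sU(0))\hat\nu(s)\,\Phi(y,s/\eps)/\Phi(0,s/\eps)$. The quotient $\Phi'(0,w)/\Phi(0,w)$ is holomorphic at infinity. So for $t>\ell_*^2$ inversion gives $\mathsf P(t)=\eps^3\int Z_\varphi(\eps(t-r))\nu(r)\dd r$. This proves (2).
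\end{proof}

\subsection{The set of intensities}
Let $W$ be a two-sided Brownian motion. Let $\eps$ and $\varphi$ be uniform on $[\eps_0,2\eps_0]$ and $[0,2\pi]$, with all three independent. Put
\[
\Vin=\cP_\infty[\dot W\mathbf 1_{t>-\Lambda}],\qquad V_{\rm far}=\cP_\infty[\dot W\mathbf 1_{t\le-\Lambda}].
\]
By \eqref{tail} and the Gaussian factor in $K_\infty$, condition \eqref{inner} fails with probability at most $CTe^{-cT^{1/40}}$. Apply Lemma~\ref{ray} with $\tau_0=\eps_0T$ and $\delta=e^{-T^{1/10}}$. Outside a further event of probability $Ce^{-cT^{1/10}}$, Lemma~\ref{analytic}(2) gives
\[
|\partial_\kappa\tilde\Pi(0)|\ge\tfrac14\eps_0^3\,e^{\gamma\eps_0T}.
\]
Now apply Lemma~\ref{cartan}(1) to $\zeta\mapsto\tilde\Pi(\zeta/L)/(\zeta/L)$, with $r=L^{1/2}$, $X=CT^{11/10}$ and $\lambda=T^{1/10}$. The loss is $CT^{7/10}$. Both this and $\log L$ are much smaller than $\eps_0T=T^{19/20}$. Consider the event
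\[
\Omega_\sigma=\big\{\text{\eqref{inner} holds and }|\tilde\Pi(1/\sigma)|>e^{\gamma\eps_0T/2}\big\}.
\]
By Fubini's theorem, the average of $1-\PP(\Omega_\sigma)$ over $\sigma\in(L,2L)$ is at most $e^{-2T^{1/100}}$. Define
\[
\Sigma_L=\{\sigma\in(L,2L):\ \PP(\Omega_\sigma)>1-e^{-T^{1/100}}\},\qquad E=[1,\infty)\smallsetminus\bigcup_{L\ge L_0}\Sigma_L ,
\]
where $L_0$ is a large absolute constant. The set $\Sigma_L$ is open, by Fatou's lemma. Its complement in $(L,2L)$ has measure at most $Le^{-T^{1/100}}$. Thus $E$ is closed and $\int_E\sigma^{-1}\dd\sigma<\infty$.

\subsection{Growth over long times}

\begin{proposition}\label{growth}
Let $\sigma\in\Sigma_L$, $L\ge L_0$, and $\kappa=1/\sigma$. There are $n_0,\delta_0>0$, depending on $\sigma$, with the following property. Let $n=2^j(T+2)\ge n_0$, $A\ge n_0$ and $\tau\ge n$. Let $V$ be given by \eqref{rand}, with $\|V_0\|_{[0,n]}\le\delta_0$. Then
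\[
\PP\big(\|S(n-1,1)\|_{H\to H}\ge e^{\gamma\eps_0n/100}\big)\ge e^{-9\eps_0^2n}.
\]
\end{proposition}

\begin{proof}
Let $\eps,\varphi$ be random as above. In Steps 1--3 we add to $\dot W$ the drift $g(t)=\Vos(t,0)\mathbf 1_{|t|\le n}$. Section~\ref{s:super} applies conditionally on $(\eps,\varphi)$. Call an event \emph{likely} if its complement has probability at most $C_BT^{-B}$ for every $B$.

Divide $[0,n]$ into blocks of length $T+2$. Fix one of them and translate it to $[-1,T+1]$. The translated phase is still uniform.

\emph{Step 1: It is likely that $|\Pi(V)|\ge e^{\gamma\eps_0T/3}$.} On the block,
\[
V=\Vin+\Vos+V_{\rm far}+V_{\rm err}.
\]
Here $V_{\rm err}$ accounts for $V_0$, for the finite starting times of the noise and the drift, and for $\cP_A-\cP_\infty$. By Section~\ref{ss:prof} we can choose $n_0$ and $\delta_0$ so that $\|V_{\rm err}\|_{[-1,T+1]}\le e^{-T^2}$ is likely, for each block.

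Next we reduce $V_{\rm far}$ to finitely many variables. Consider $K_\infty(t-s,z)$ and $z\partial_zK_\infty(t-s,z)$ as functions of $s\in[-2^{l+1}\Lambda,-2^l\Lambda]$. They extend holomorphically to a neighbourhood of width $c2^l\Lambda$, where they are bounded by $C/(2^l\Lambda)$, uniformly in $z$ and in $t$ in the block. Project $\dot W$ onto the polynomials of degree less than $T^3$ on each such interval with $0\le l<T^3$. This gives
\[
V_{\rm far}=\sum_{l=1}^{T^6}\xi_lV_l+V_{\rm rem}.
\]
The $\xi_l$ are independent standard Gaussians, independent of $(\Vin,\eps,\varphi)$. The $V_l$ are caloric, and $|V_l|_*\le C\Lambda^{-1/2}$ by the Cauchy--Schwarz inequality. The projection errors of the kernels are $O(e^{-cT^3})$ relative to their size, also after one derivative. Integration by parts, and \eqref{prof} for the remote past, show that $\|V_{\rm rem}\|_{[-1,T+1]}\le e^{-T^2}$ is likely. By \eqref{Pibd} and Cauchy's estimate, $V_{\rm err}+V_{\rm rem}$ then changes $\Pi$ by at most $1$.

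Write $\xi=\zeta T^4\mathbf e$ with $|\mathbf e|=1$. The variable $\zeta\ge0$ is independent of $\mathbf e$, has density at most $CT^4$, and $\zeta\le2$ is likely. On $\Omega_\sigma$ the function
\[
\zeta\mapsto\Pi\Big(\Vin+\Vos+\zeta T^4\sum_l\mathbf e_lV_l\Big)
\]
is holomorphic and bounded by $e^{CT^{11/10}}$ for $|\zeta|\le\Lambda^{1/3}$. By Lemma~\ref{analytic}(1), its modulus at $0$ is at least $e^{\gamma\eps_0T/2}-1$. Lemma~\ref{cartan}(1), with $\lambda=T^{1/10}$, again gives a loss of $CT^{7/10}$. This proves the claim.

\emph{Step 2: $\EE\rho(T+1,-1)\ge\gamma\eps_0T/8$.} By Corollary~\ref{crude} it is likely that $\rho(0,-1)$ and $\rho(T+1,T)$ exceed $-T^{9/10}$. It is also likely that $\|V\|_{[-1,T+1]}\le T^{1/80}$, and that the two variables $\cE$ used below are at most $T^{9/10}$. We work on these events and on that of Step 1. Take $X=\lceil CT^{11/10}\rceil$. Then $\ell_*\le\underline\ell$ and $X^{3/4}\le T^{9/10}$.

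Let $\chi=S(T+1,\cdot)^\top\sh_0$. Apply Proposition~\ref{junction} at time $T$ to $\psi_F$ and $\chi$. By \eqref{Pibd} we have $[\psi_F]_X\ge\ell_*^C|\Pi(V)|$, while $[\chi]_X\ge|R(T+1,T)|$. So $X$ is admissible, and
\[
\Big|\iint F\chi'\dd z\dd t\Big|=|(\psi_F(T),\chi(T))|\ge e^{\gamma\eps_0T/3-CT^{9/10}} .
\]
At time $0$, the quantity $[\chi]_X$ is at least $\ell_*^C$ times the left side. Apply Proposition~\ref{junction} at time $0$ to $S(\cdot,-1)\sh_0$ and $\chi$. We conclude that $\rho(T+1,-1)\ge\gamma\eps_0T/4$ is likely. By Corollary~\ref{crude} and the Cauchy--Schwarz inequality, the complementary event contributes at least $-1$ to the expectation.

\emph{Step 3: Induction on scales.} Let $n_l=2^l(T+2)$. Let $r_l$ be the minimum of $\EE\rho/n_l$ over the dyadic subintervals of $[0,n]$ of length $n_l$. By Lemma~\ref{lin} and \eqref{tail}, $\EE\rho^+\le Cn_l\log^4n_l$ on such an interval. If $r_l\ge0$, the same bound holds for $\EE\rho^-$. Taking expectations in \eqref{super} then gives $r_{l+1}\ge r_l-Cn_l^{-1/5}$. The total loss is at most $CT^{-1/5}$, which is much smaller than $\eps_0$. By induction, $\EE\rho(n,0)\ge\gamma\eps_0n/16$.

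Lemma~\ref{lin}(2), on the first and last unit intervals, shows that $Y=\log^+\|S(n-1,1)\|$ has mean at least $\gamma\eps_0n/32$ for large $n$. Also $\EE Y^2\le Cn^2\log^8n$. By the Paley--Zygmund inequality, $Y\ge\gamma\eps_0n/100$ with probability at least $1/n$.

\emph{Step 4: Removal of the drift.} Fix a value of $(\eps,\varphi)$ for which the conditional probability of this event is at least $1/n$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality, its probability without the drift is at least $n^{-2}\exp(-\|g\|_{L^2}^2)$. Since $\|g\|_{L^2}^2\le8\eps_0^2n$, the proposition follows.
\end{proof}

\section{Ill-Posedness}\label{s:ill}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\sigma\in\Sigma_L$, and rescale as in \eqref{scal} with $q=k\sigma$. For large $k$ choose $n=2^j(T+2)$ with
\[
\tfrac14\log k\le9\eps_0^2n\le\tfrac12\log k .
\]
The rescaled interval $I$ contains at least $q|I|/3$ disjoint windows of length $2q$. Place the origin of time at the centre of a window. Conditionally on the noise before the window, $V$ has the form \eqref{rand} with $\tau=q$, where $V_0$ is generated by that earlier noise.

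Almost surely $\int_0^\cdot h\dd W\in C^{7/16}$. The rescaled wall displacement therefore has $C^{7/16}$-seminorm $O(q^{1/8})$. By \eqref{ker}, $\|V_0\|_{[0,n]}=O(q^{-7/16})$, uniformly over the windows. So almost surely $\|V_0\|_{[0,n]}\le\delta_0$ in all windows, once $k$ is large.

Now apply Proposition~\ref{growth} successively. Consider the event that $\|V_0\|_{[0,n]}\le\delta_0$ in every window but the growth occurs in none. It has probability at most $(1-k^{-1/2})^{q|I|/3}$, which is summable in $k$. By the Borel--Cantelli lemma, almost surely
\[
G_k(I)\ge e^{\gamma\eps_0n/100}\ge k^{c/\eps_0}\qquad\text{for all large }k .
\]
Finally $c/\eps_0\ge c(\log L)^{1/10}\ge(\log\sigma)^{1/11}$, if $L_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\mathfrak l=(\log\sigma)^{1/11}$, and fix a path for which Theorem~\ref{thm1} holds. We take $k$ large, depending on the path. The exponents $C$ below are absolute. Norms and pairings refer to $(0,t_*)\times\Dom$.

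\emph{Step 1: Test functions.} Let $\mathcal S_k$ be the solution operator $f\mapsto v$ of the $k$-th linearized mode, acting on $L^2$. Apply Lemma~\ref{lin}(2) with $q=k$ and $N\le k$. It gives $\|S_k(t,s)\|\le C$ for $t-s\le k^{-C}$. Take a solution that nearly attains $G_k$. Multiply it by a cut-off which rises from $0$ to $1$ during its first $k^{-C}$ units of time. This shows that $\|\mathcal S_k\|\ge k^{\mathfrak l-C}$.

Hence there are $g_k$ and $\phi_k=\mathcal S_k^*g_k$, of wave number $k$, with $\|\phi_k\|_{L^2}=1$ and $\|g_k\|_{L^2}\le k^{C-\mathfrak l}$. The field $\phi_k$ solves the adjoint equation with source $g_k$, and $\phi_k(t_*)=0$. Maximal $L^2$-regularity, Lemma~\ref{lin}(1) and interpolation give $\|\phi_k\|_{H^1((0,t_*)\times\Dom)}\le k^C$. Testing with $\phi_k$, we find that every weak solution satisfies
\begin{equation}\label{test}
\langle v,g_k\rangle=\langle f,\phi_k\rangle+\langle v\otimes v,\nabla\phi_k\rangle .
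\end{equation}
For the linearized problem the last term is absent.

\emph{Step 2: Proof of (1).} Let $(e_j,\lambda_j)$ be the orthonormal $\R^2$-valued Neumann eigenpairs of $1-\partial_t^2-\Delta$ on $(0,1)\times\Dom$. Let $f=\sum_j\xi_j\lambda_j^{-(m+4)/2}e_j$, where the $\xi_j$ are independent standard Gaussians, independent of $W$. Almost surely $f\in H^{m+2}\subset C^m$. Extend $\phi_k$ by zero. By Jensen's inequality, the variance of $\langle f,\phi_k\rangle$ is at least $\|\phi_k\|_{H^1}^{-2(m+4)}$.

The Borel--Cantelli lemma gives $|\langle f,\phi_k\rangle|\ge k^{-C(m+1)}$ for all large $k$, for almost every $f$. By \eqref{test}, the $k$-th mode of the linearized solution has norm at least $k^{\mathfrak l-C(m+1)}$. This exceeds $k^m$ if $\sigma_0$ is large. Fubini's theorem provides a deterministic $f$ that works for almost every path.

\emph{Step 3: Proof of (2).} Cut off and mollify the real or the imaginary part of $\phi_k$ at a scale $k^{-C}$. This gives a real $f_k\in C_c^\infty$ with $|\langle f_k,\phi_k\rangle|\ge\frac14$ and $\|f_k\|_{C^m}\le k^{C(m+1)}$. Suppose that \eqref{Holder} holds, and use the force $k^{-s}f_k$ with $s>C(m+1)$. Then \eqref{test} gives
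\[
k^{-s}\le k^{C-\mathfrak l}+k^{C(m+1)-2\theta s}\qquad\text{for all large }k .
\]
Choose $s$ with $(2\theta-1)s>C(m+1)$, and then $\sigma_0$ so that $\mathfrak l>s+C$. This is a contradiction.

For smooth approximations of the wall displacement, the profiles converge in $|\cdot|_*$, uniformly in time, by \eqref{prof}. For fixed $k$, the adjoint solutions with source $g_k$ then converge to $\phi_k$ in $L^2(0,t_*;H^1)$. The same contradiction follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Rescale with $q=k$. Then $\kappa=1$ and the profile is $\sigma V$, where $V$ is generated by a standard white noise. Put $r=z\wedge1$ and $\Xi(t)=\sup_z(r^2|V'|-r^{-1})^+$, so that $|V'|\le r^{-3}+\Xi r^{-2}$. By Hardy's inequality,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\psi\|^2+\|\Delta_1\psi\|_{L^2}^2\le\sigma\int|V'||\psi||\psi'|\le C\sigma\|\Delta_1\psi\|_{L^2}\big(\|\Delta_1\psi\|_{L^2}+\Xi\|\psi\|\big).
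\]
For small $\sigma$ it follows that $\frac{\mathrm d}{\mathrm dt}\log\|\psi\|\le-\frac12+C\sigma^2\Xi^2$.

We have $\Xi\le C(1+|V|_*)^{8/7}$, so $\EE\,\Xi^2\le C$. By \eqref{ker}, $r^2|\cP_A[g]'|$ is bounded by a multiple of the maximal function of $g$. Thus $\|\Xi\|_{L^2(J)}$ is $C$-Lipschitz along Cameron--Martin directions, for every interval $J$. Gaussian concentration gives $\PP(\int_J\Xi^2>C|J|+C\lambda)\le e^{-\lambda}$. Take $\lambda=6\log k$, and sum over the $O(k^4)$ intervals in $[0,k^2]$ with integer endpoints. By the Borel--Cantelli lemma, $\log G_k\le C\sigma^2\log k$ for all large $k$.
\end{proof}

\appendix

\section{Inviscid Instability of the Stokes Layer}\label{app}

\begin{proof}[Proof of Lemma~\ref{ray}]
\emph{Step 1: For small $\alpha$ and every $\varphi$, the function $\Phi(0,\cdot)$ has a zero with $\re w>0$.} Put $x=y/\alpha$, $\mathsf c=iw$ and $\mathsf V(x)=e^{-x}\cos(\varphi-x)$. Write $\Phi=(\mathsf V-\mathsf c)f$ and $\mathsf Q=(\mathsf V-\mathsf c)^2$. Rayleigh's equation becomes
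\[
f'=\alpha g/\mathsf Q,\qquad g'=\alpha\mathsf Qf .
\]
The function $\mathsf V$ has a nondegenerate critical point $x_0\in[\pi,2\pi]$, with value $\mathsf c_0\ne0$. The other critical values have different moduli, and $|\mathsf V|\le|\mathsf c_0|/2$ for $x\ge4\pi$. These properties are uniform in $\varphi$. By the symmetry $(\mathsf V,\mathsf c)\mapsto(-\mathsf V,-\bar{\mathsf c})$ we may assume that $b=\mathsf V''(x_0)/2>0$.

Let $\mathsf c=\mathsf c_0-\alpha^{2/3}\zeta$, with $\zeta$ in a compact subset of $\{\im\zeta<0\}$. On $[4\pi,\infty)$ the system is an $O(\alpha)$ perturbation, in $L^1$, of the system with $\mathsf Q=\mathsf c^2$. So the decaying solution can be normalized to satisfy $(f,g)(4\pi)=(1,-\mathsf c^2)+O(\alpha)$.

On $[0,4\pi]$, away from $x_0$, we have $\int|\mathsf Q|^{-1}=O(\alpha^{-2/3})$. Near $x_0$ substitute $x-x_0=\alpha^{1/3}s$. Dominated convergence gives $\alpha\int_0^{4\pi}|\mathsf Q|^{-1}=O(1)$ and
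\[
\alpha\int_0^{4\pi}\frac{\mathrm dx}{\mathsf Q}\longrightarrow\int_\R\frac{\mathrm ds}{(bs^2+\zeta)^2}=\frac{\pi}{2\sqrt b}\,\zeta^{-3/2}.
\]
By Gronwall's lemma $f$ is bounded on $[0,4\pi]$, and $g=-\mathsf c^2+O(\alpha)$ there. Therefore
\[
f(0)\longrightarrow1+\frac{\pi\mathsf c_0^2}{2\sqrt b}\,\zeta^{-3/2}\qquad(\alpha\to0),
\]
locally uniformly in $\zeta$ and uniformly in $\varphi$. The limit has a simple zero with $\arg\zeta=-2\pi/3$. Rouch\'e's theorem proves the claim. We fix such an $\alpha$.

\emph{Step 2: The lower bound.} By compactness it suffices to treat $\varphi$ in a small closed neighbourhood of a given phase. Choose $0<\gamma_2<\gamma_1$ such that $\Phi(0,\cdot)$ has no zero in $\{\gamma_2\le\re w\le\gamma_1\}$, and has $n\ge1$ zeros, counted with multiplicity, to the right of this strip. Splitting the contour along $\re w=\gamma_2$ gives
\[
Z_\varphi(\tau)=Y(\tau)+O(e^{\gamma_2\tau}),\qquad\tau\ge0,
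\]
where $Y$ is the sum of the residues at these zeros. At each of them $\Phi'(0,w)\ne0$ and $w+i\sU_\varphi(0)\ne0$. Hence $Y\not\equiv0$.

The function $Y$ solves a linear equation of order $n$ with constant coefficients, whose characteristic roots are these zeros. The equation and the vector $\vec Y=(Y,\dots,Y^{(n-1)})$ depend continuously on $\varphi$. Solving backwards gives $|\vec Y(\tau)|\ge ce^{\gamma_1\tau}$.

The solutions with normalized Cauchy data form a compact family of nonzero entire functions. So in each unit interval the set $\{|Y|\le C_2\delta|\vec Y|\}$ has measure at most $C\delta^c$. Let $C_2$ be large and $\gamma<\min(\gamma_2,\gamma_1-\gamma_2)$. Outside this set, $|Y(\tau)|$ is much larger than $e^{\gamma_2\tau}$. Moreover $Y$ varies by at most $C\delta^2|\vec Y(\tau)|\le\frac1{10}|Y(\tau)|$ on $[\tau-\delta^2,\tau+\delta^2]$. Both assertions follow.
\end{proof}

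\end{document}
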